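\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{protocol}{Protocol}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\GTD}{\mathrm{GTD}}
\newcommand{\HD}{d_H}
\newcommand{\id}{\mathbb{I}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\oM}{\overline{M}}
\newcommand{\om}{\overline{m}}

\title{A short security proof for string commitment\\ from unstructured noise}
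\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Channel noise makes commitment possible without computational assumptions.
Wu, Hayashi and Tomamichel showed that this remains true when a cheating party may replace the channel by any other that obeys a smooth min-entropy constraint.
We give a short, self-contained proof of their main theorem, for the same protocol and with smaller bounds on all three error parameters.
Hiding and binding both follow from one inequality that is read off the definition of smooth min-entropy.
Hiding then needs only the row sums of a collision matrix, and binding needs only the inequality of arithmetic and geometric means.
The proof invokes no leftover hash lemma, no chain rule and no decomposition into types.
\end{abstract}

\section{Introduction}

\subsection{Commitments}
In a commitment scheme, Alice fixes a message now and discloses it to Bob later.
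The scheme is hiding if Bob learns almost nothing about the message in the meantime, and binding if Alice cannot get two different messages accepted.
Blum used commitment to flip coins between distrustful parties~\cite{blum}.
Against unbounded adversaries, noiseless communication cannot provide both properties, even if it is quantum~\cite{mayers,lochau}.
A further resource is needed, such as a limit on the adversary's quantum memory~\cite{kww} or a noisy channel~\cite{crepeau}.

\subsection{The Noisy Channel Model}
Winter, Nascimento and Imai found the commitment capacity of discrete memoryless channels~\cite{wni}.
Damg{\aa}rd, Kilian and Salvail allowed a cheating party to tune the noise level~\cite{dks}, and the capacity of these unfair channels was determined in~\cite{cdn}.
Wu, Hayashi and Tomamichel~\cite{wht} then proposed the unstructured noisy channel (UsNC), in which the cheater's channel may have arbitrary memory and is limited only by an entropy bound.
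Their main theorem bounds the completeness, hiding and binding parameters of a protocol built from a linear code and a universal hash family.

The proof in~\cite{wht} has two substantial parts.
For hiding, it applies the smooth quantum leftover hash lemma~\cite{renner} on each coset of the code.
This requires constructing a rescaled smoothing state for every coset and estimating the average smoothing error.
For binding, it splits the intersection of two typical sets into weight classes, counts the classes as lattice points, and maximizes the size of a class.

Earlier work offers a shorter route to hiding.
For closely related protocols, K\"onig, Wehner and Wullschleger~\cite{kww} and Ng et al.~\cite{ng} treat the coset as a leaked syndrome, pay for it with a chain rule for smooth min-entropy, and apply the leftover hash lemma once.
The work is then done inside that lemma.
Its standard proofs~\cite{renner,tssr} and its recent refinements~\cite{rt,trt} compare the trace norm with a quadratic norm weighted by an inverse of a reference state.

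\subsection{Contributions}
We prove the main theorem of~\cite{wht} directly from the definitions (Theorem~\ref{thm:main}).
The simplification comes from estimating Bob's \emph{test} instead of his state.
A smooth min-entropy bound limits the probability of passing any test that is small when summed over the values of the source (Lemma~\ref{lem:test}).
For hiding, each coset contributes at most $2|\cM|$ to the relevant sum, where $\cM$ is the message set.
Adding these contributions replaces both the coset-wise smoothing and the chain rule.
The smoothing state is never modified, no operator is inverted, and no weighted norm appears.
For binding, the sum is the size of the intersection of two typical sets, which we bound in one step for all pairs of codewords.
As a by-product, the term $8\varepsilon_B$ in the hiding bound becomes $\varepsilon_B$, and the polynomial factor in the binding bound disappears.

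The model and the protocol are those of~\cite{wht}, and our ingredients have the following precedents.
Step~1 of the hiding proof puts the protocol in the syndrome-and-hash form of~\cite{kww,ng}.
Averaging a test over the seed is the sampler view of extractors~\cite{zuckerman}, and the use of the largest eigenvalue of a hashing map against quantum side information appears in~\cite{bfss}.
Quadratic constraints on tests are central to the work of Regula and Tomamichel~\cite{rt} and of Regula and Cheng~\cite{rc}.
The case $k=2$ of Lemma~\ref{lem:test} is an elementary min-entropy version of their variational formula for the measured smooth collision divergence.
Our factor $2$ for general $2$-universal families also occurs in~\cite{trt}.
Thus we claim no new bound on privacy amplification: the hiding proof is the familiar collision computation, moved to the side of the test, where it needs no supporting theory.
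In the binding proof, leaving free the positions where the two centers differ is a standard device (see, e.g.,~\cite[proof of Lemma~2]{ahle}).
We combine it with the Bhattacharyya coefficient and the textbook proof of the entropy bound for a Hamming ball.

\section{Preliminaries}
This section fixes notation and proves the two general facts that we use.

\subsection{Basic notations}
We write $\log$ for the binary logarithm, $h$ for the binary entropy, $\HD$ for the Hamming distance, and $\|\cdot\|$ for the norm of a vector or the operator norm.
A subnormalized state is a positive semidefinite operator of trace at most one, and a \emph{test} is an operator $E$ with $0\le E\le\id$.
The generalized trace distance is $\GTD(\rho,\tau)\coloneqq\frac12\|\rho-\tau\|_1+\frac12|\tr(\rho-\tau)|$.
Since the best test is the projection onto the positive part of $\rho-\tau$,
\begin{align}\label{eq:gtd}
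\max_{0\le E\le\id}\tr[(\rho-\tau)E]=\tfrac12\|\rho-\tau\|_1+\tfrac12\tr(\rho-\tau)\le\GTD(\rho,\tau),
\end{align}
with equality when $\rho$ and $\tau$ have the same trace.

\subsection{Entropic quantities}
As in~\cite{wht}, smoothing is with respect to $\GTD$.
Thus $H_{\min}^{\eta}(Y|B)_\rho\ge l$ means that some subnormalized state $\tau_{YB}$ and some state $\omega_B$ satisfy\footnote{If $B$ is infinite-dimensional and the optimum defining the entropy is not attained, use any $l'<l$ in \eqref{eq:hmin} and let $l'\to l$ in Lemma~\ref{lem:test}.}
\begin{align}\label{eq:hmin}
\GTD(\rho,\tau)\le\eta,\qquad \tau\le 2^{-l}\,\id_Y\otimes\omega .
\end{align}
The unconditional entropy $H_{\min}^{\eta}(Y)$ is the case of one-dimensional $B$.

\begin{lemma}\label{lem:test}
Let $\rho=\sum_y\proj{y}\otimes\rho_y$ be a state with $H_{\min}^{\eta}(Y|B)_\rho\ge l$, and let $E_y$ be tests on $B$. For $k\in\{1,2\}$,
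\begin{align*}
\sum_y\tr(\rho_yE_y)\le\eta+\Big(2^{-l}\,\Big\|\sum_yE_y^k\Big\|\Big)^{1/k}.
\end{align*}
\end{lemma}
\begin{proof}
Take $\tau,\omega$ from \eqref{eq:hmin} and put $E=\sum_y\proj{y}\otimes E_y$.
By \eqref{eq:gtd}, the left side is $\tr(\rho E)\le\eta+\tr(\tau E)$. Moreover,
\begin{align*}
[\tr(\tau E)]^k\le\tr(\tau E^k)\le2^{-l}\tr\Big(\omega\sum_yE_y^k\Big)\le2^{-l}\,\Big\|\sum_yE_y^k\Big\|,
\end{align*}
where the first step, for $k=2$, is the Cauchy--Schwarz inequality together with $\tr\tau\le1$.
\end{proof}

\subsection{Typical set}
Let $W^n$ be the channel that flips each of $n$ bits independently with probability $p$. For $\varepsilon>0$, put
\begin{align*}
\cT_\varepsilon(\by)\coloneqq\{\bz\in\{0,1\}^n : |\HD(\by,\bz)-np|\le n\varepsilon\}.
\end{align*}

\begin{lemma}[Hoeffding~\cite{hoeffding}]\label{lem:tail}
If $\bZ\sim W^n(\by)$, then $\Pr[\bZ\notin\cT_\varepsilon(\by)]\le2e^{-2n\varepsilon^2}$.
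\end{lemma}
\begin{proof}
The function $\varphi(t)=\ln(1-p+pe^t)-pt$ has $\varphi(0)=\varphi'(0)=0$ and $\varphi''(t)=r(1-r)\le\frac14$, where $r=pe^t/(1-p+pe^t)$.
Hence $\bbE\,e^{t(\HD(\by,\bZ)-np)}=e^{n\varphi(t)}\le e^{nt^2/8}$.
Apply Markov's inequality with $t=\pm4\varepsilon$.
\end{proof}

\section{String Commitment in the Unstructured Noisy Channel Model}
Sections~\ref{sec:task} and~\ref{sec:protocol} recall the setting of~\cite{wht} and state the theorem.
Section~\ref{sec:proof} proves hiding and binding.

\subsection{Task Definition}\label{sec:task}
Besides noiseless communication, the parties have one use of the following channel from Alice to Bob.

\begin{definition}[UsNC~\cite{wht}]
Let $\theta=(p,\varepsilon_A,l_A,\varepsilon_B,l_B)$ be a list of non-negative numbers with $0<p<\frac12$. An $(n,\theta)$-UsNC behaves as follows.
\begin{itemize}
\item[(C1)] Between honest parties it is $W^n$.
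\item[(C2)] A cheating Alice may substitute any classical channel $W^A$, with any input set, whose output $\bZ\in\{0,1\}^n$ satisfies $H_{\min}^{\varepsilon_A}(\bZ)\ge l_A$ for each fixed input.
\item[(C3)] A cheating Bob may substitute any map $W^B$ from $\{0,1\}^n$ to states of a quantum system $B$ such that $H_{\min}^{\varepsilon_B}(\bY|B)\ge l_B$ in the state $2^{-n}\sum_{\by}\proj{\by}\otimes W^B(\by)$.
\end{itemize}
\end{definition}

A protocol has a commit phase and a reveal phase, and it is judged by three numbers.
\begin{enumerate}
\item Completeness: $\delta_c$ is the largest probability, over messages, that an honest run does not end with Bob accepting Alice's message.
\item Hiding: $\delta_h$ is the largest distance $\GTD$ between Bob's states at the end of the commit phase, over his strategies and over pairs of messages of an honest Alice.
\item Binding: $\delta_b$ is the largest probability, over one commit strategy and two reveal strategies of Alice, that an honest Bob would accept both openings of the same commitment and that they carry different messages.
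\end{enumerate}

\subsection{Protocol}\label{sec:protocol}
Let $\cM$ be a finite additive group of messages, and let $\cC\subseteq\{0,1\}^n$ be a linear code.
Fix a representative $\bx_D$ of each coset $D$ of $\cC$.
Let $F=\{f_s:\cC\to\cM\}_{s\in\cS}$ be a hash family with two properties.
It is \emph{balanced}: each $f_s$ takes each value exactly $|\cC|/|\cM|$ times.
It is \emph{$2$-universal}: $\Pr[f_S(\bx)=f_S(\bx')]\le1/|\cM|$ for $\bx\ne\bx'$ and uniform $S$.

\begin{protocol}[{$\Phi[\varepsilon,\cC,F]$, from~\cite{wht}}]\label{pt:com}\leavevmode
\begin{itemize}
\item \textbf{Commit phase.}
Holding $m\in\cM$, Alice draws a seed $S$, a coset $\cC'$ and a mask $\oM\in\cM$, independently and uniformly.
She draws $\bX$ uniformly from $f_S^{-1}(m+\oM)$ and feeds $\bY=\bX+\bx_{\cC'}$ into the noisy channel, from which Bob obtains $\bZ$.
Afterwards she tells him $(S,\cC',\oM)$.
\item \textbf{Reveal phase.}
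Alice discloses $(m,\bX)$.
Bob accepts $m$ exactly when $\bX\in\cC$, $f_S(\bX)=m+\oM$ and $\bZ\in\cT_\varepsilon(\bX+\bx_{\cC'})$.
\end{itemize}
\end{protocol}

\begin{theorem}[Main result]\label{thm:main}
Run Protocol~\ref{pt:com} over an $(n,\theta)$-UsNC, with $\varepsilon>0$ and a code of minimum distance $d=2\sigma n<n$. Then
\begin{align}
\delta_c&\le2e^{-2n\varepsilon^2},\label{eq:complete}\\
\delta_h&\le\sqrt2\cdot2^{\frac12(n+\log|\cM|-\log|\cC|-l_B)}+\varepsilon_B.\label{eq:hiding}
\end{align}
Suppose also that $\varepsilon\le\frac12-p$, and put $q\coloneqq\frac{p-\sigma+\varepsilon}{1-2\sigma}$, so that $q\le\frac12$. If $q<0$, then $\delta_b=0$. Otherwise,
\begin{align}
\delta_b\le2^{n[(1-2\sigma)h(q)+2\sigma]-l_A}+\varepsilon_A.\label{eq:binding}
\end{align}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} implies the main theorem of~\cite{wht} term by term.
There, the right side of \eqref{eq:complete} is $8\cdot2^{-n\varepsilon^2}$, the two terms of \eqref{eq:hiding} have coefficients $2$ and $8$ in place of $\sqrt2$ and $1$, and the first term of \eqref{eq:binding} has the extra factor $(\sqrt2\varepsilon n+1)^2$.
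The range of $\varepsilon$ is no new restriction: \cite{wht} takes $\varepsilon$ small, and its intersection lemma assumes $\varepsilon<\frac12-p$.\footnote{The binding bound is false without such a condition. Fix $\frac12<p+\varepsilon<1$ and take $\cC=\{0,1\}^n$, $|\cM|=2$, $l_A=n$, $\varepsilon_A=0$ and uniform $\bZ$. As $n\to\infty$, $\bZ$ lies in any two given typical sets with probability tending to one, while the right side of \eqref{eq:binding} decays exponentially.}
\end{remark}

Completeness is immediate.
An honest opening always passes Bob's first two checks, and Lemma~\ref{lem:tail} bounds the probability that it fails the third.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsubsection{Proof of hiding}
We average Bob's test over the seed and show that the result has a small sum of squares.

\textbf{Step 1:} Describe Bob's view.

Given the message $m$, the tuple $(S,\cC',\oM,\bX)$ takes the value $(s,D,\om,\bx)$ with probability
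\begin{align*}
\frac1{|\cS|}\cdot\frac{|\cC|}{2^n}\cdot\frac1{|\cM|}\cdot\frac{|\cM|}{|\cC|}\,\ind[f_s(\bx)=m+\om]
=\frac{\ind[\om=f_s(\bx)-m]}{2^n|\cS|}.
\end{align*}
Every string is uniquely of the form $\bx+\bx_D$ with $\bx\in\cC$.
Hence $S$ and $\bY$ are independent and uniform, and the message enters only through $\oM=f_S(\bX)-m$.

\textbf{Step 2:} Average the test over the seed.

Fix $W^B$ and two messages $m,m'$.
Alice takes no input from Bob, so his final state is obtained by processing $(S,\cC',\oM,B)$.
A test on that state therefore amounts to a family of tests $T_{s,D,\om}$ on $B$.
By \eqref{eq:gtd}, it suffices to bound the probability of passing such a test under $m$ minus the probability under $m'$.
Define
\begin{align*}
\Delta_{s,D,u}\coloneqq T_{s,D,u-m}-T_{s,D,u-m'},\qquad
A_{\bx+\bx_D}\coloneqq\bbE_S\,\Delta_{S,D,f_S(\bx)}.
\end{align*}
These operators lie between $-\id$ and $\id$, and $\sum_{u\in\cM}\Delta_{s,D,u}=0$.
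By Step~1, the difference of probabilities is the left side of
\begin{align}\label{eq:adv}
2^{-n}\sum_{\by}\tr\big(W^B(\by)A_{\by}\big)\le\varepsilon_B+\Big(2^{-l_B}\,\Big\|\sum_{\by}A_{\by}^2\Big\|\Big)^{1/2}.
\end{align}
The inequality follows from (C3) and Lemma~\ref{lem:test} with $k=2$, applied to the tests $|A_{\by}|\ge A_{\by}$.

\textbf{Step 3:} Bound the sum of squares on each coset.

Let $V$ be the matrix with rows $\bx\in\cC$, columns $(s,u)\in\cS\times\cM$ and entries $|\cS|^{-1/2}\big(\ind[f_s(\bx)=u]-1/|\cM|\big)$. Then
\begin{align*}
(VV^{\mathsf T})_{\bx,\bx'}=\Pr[f_S(\bx)=f_S(\bx')]-\frac1{|\cM|}.
\end{align*}
Each row of $VV^{\mathsf T}$ sums to zero because $F$ is balanced, and its off-diagonal entries are non-positive because $F$ is $2$-universal.
So the absolute values in a row add up to twice the diagonal entry, hence to at most $2$.
No eigenvalue exceeds the largest absolute row sum, and therefore $\|V\|^2\le2$.

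Fix a coset $D$ and a unit vector $\psi$ of the system $B$.
The vector $(|\cS|^{-1/2}\Delta_{s,D,u}\psi)_{s,u}$ has squared norm at most $|\cM|$.
Since $\sum_u\Delta_{s,D,u}=0$, the operator $V\otimes\id$ maps it to $(A_{\bx+\bx_D}\psi)_{\bx}$. Thus
\begin{align*}
\Big\langle\psi,\sum_{\by\in D}A_{\by}^2\,\psi\Big\rangle=\sum_{\by\in D}\|A_{\by}\psi\|^2\le2|\cM|.
\end{align*}
Summing over the $2^n/|\cC|$ cosets gives $\|\sum_{\by}A_{\by}^2\|\le2|\cM|\cdot2^n/|\cC|$, and \eqref{eq:adv} becomes \eqref{eq:hiding}.\hfill$\square$

\subsubsection{Proof of binding}
Bob sends nothing to Alice, so given her channel and its input, $\bZ$ is independent of everything she produces.
Condition on that channel and input, on her announcement $(s,D,\om)$, and on her two openings $(m_0,\bx_0)$ and $(m_1,\bx_1)$.
The distribution of $\bZ$ then obeys (C2).

We may assume that $m_0\ne m_1$ and that both openings pass Bob's first two checks, since otherwise Alice fails with certainty.
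Then $\bx_0$ and $\bx_1$ are codewords with different hash values, so the strings $\by_i=\bx_i+\bx_D$ are at distance at least $d$.
Alice succeeds exactly when $\bZ$ lies in $L\coloneqq\cT_\varepsilon(\by_0)\cap\cT_\varepsilon(\by_1)$.
Lemma~\ref{lem:test} with $k=1$ and $E_{\bz}=\ind[\bz\in L]$ gives
\begin{align}\label{eq:hit}
\Pr[\bZ\in L]\le\varepsilon_A+2^{-l_A}|L|.
\end{align}

To bound $|L|$, choose $d$ positions at which $\by_0$ and $\by_1$ differ.
Let $w_i(\bz)$ count the disagreements between $\bz$ and $\by_i$ in the other $n-d$ positions, and put $w=(w_0+w_1)/2$.
At each chosen position, $\bz$ disagrees with exactly one of $\by_0,\by_1$. Hence every $\bz\in L$ satisfies
\begin{align}\label{eq:w}
0\le w(\bz)=\frac{\HD(\bz,\by_0)+\HD(\bz,\by_1)-d}{2}\le n(p+\varepsilon-\sigma)=(n-d)q.
\end{align}
If $q<0$, then $L$ is empty and $\delta_b=0$.
Otherwise, with the convention $0^0=1$, each $Q_i(\bz)=2^{-d}q^{w_i(\bz)}(1-q)^{n-d-w_i(\bz)}$ is a probability distribution on $\{0,1\}^n$.
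Since $\sqrt{Q_0Q_1}\le(Q_0+Q_1)/2$,
\begin{align*}
1\ge\sum_{\bz\in L}\sqrt{Q_0(\bz)Q_1(\bz)}
=\sum_{\bz\in L}2^{-d}q^{w(\bz)}(1-q)^{n-d-w(\bz)}
\ge|L|\,2^{-d-(n-d)h(q)},
\end{align*}
where the last step uses \eqref{eq:w} and $q\le1-q$.
Thus $|L|\le2^{n[(1-2\sigma)h(q)+2\sigma]}$.
Inserting this in \eqref{eq:hit} and averaging over Alice's choices proves \eqref{eq:binding}.\hfill$\square$

\section{Conclusion}
We derived the security theorem of Wu, Hayashi and Tomamichel from a single consequence of the definition of smooth min-entropy, used with a first moment for binding and a second moment for hiding.
The two remaining estimates concern only the hash family and the distance of the code, and neither involves the adversary's channel.
The asymptotic rate and the noisy-storage application in~\cite{wht} use the main theorem only through its three bounds, so Theorem~\ref{thm:main} can take its place there.

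\end{document}
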